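\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\vp}{\varphi}
\newcommand{\px}{\partial_x}
\newcommand{\Db}{\overline{D}}

\title[The stochastic thin-film equation with measure-valued data]{A direct construction of solutions to the stochastic thin-film equation for measure-valued initial data}
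\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the stochastic thin-film equation on the one-dimensional torus, with Stratonovich noise and mobility exponent $n\in[2,3)$, has a martingale solution for every non-negative, measure-valued initial datum. This recovers, with all of its estimates, a theorem of Dareiotis, Gess, Gnann and Sauerbrey for $n\in[\frac83,3)$, as well as Sauerbrey's extension to $n\in(2,3)$. Their proofs start from solutions with positive data, which are built from energy estimates. Here the solution arises in a single limit from finite-dimensional stochastic differential equations, and no energy estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Thermal fluctuations of a thin liquid film of height $u(t,x)$ are modeled by the stochastic thin-film equation
\begin{equation}\label{STFE}
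\partial_t u\,=\,-\px(u^n\px^3u)\,+\,\px(u^{\frac n2}W),
\end{equation}
which was proposed in \cite{DMS,GMR}. We consider it on the torus $\TT=\mathbb R/\ZZ$, with a noise $W$ which is white in time, correlated in space, and understood in the Stratonovich sense.

The first martingale solutions were found in \cite{FG}, for $n=2$, It\^o noise and an additional interface potential. Stratonovich noise with $n=2$ and data without full support were treated in \cite{GG,GK22}. For non-quadratic mobilities, solutions which are positive almost everywhere were obtained in \cite{DGGG} for $n\in[\frac83,4)$ and in \cite{Sau} for $n\in(2,3)$. Dareiotis, Gess, Gnann and Sauerbrey \cite[Theorem 1.6]{DGGS} then reached arbitrary non-negative measures as initial data for $n\in[\frac83,3)$, and \cite{Sau} extends their theorem to $n\in(2,3)$. Other directions include well-posedness in the presence of an interface potential \cite{AS}, energy-dissipating solutions for a range of coefficients in front of the Stratonovich correction \cite{GK24}, and Dirichlet form methods \cite{GOS}.

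Following the deterministic work \cite{DG}, the argument of \cite{DGGS} rests on conservation of mass and on the $\alpha$-entropy estimates of \cite{BBD,BP}. For a smooth, positive solution of \eqref{STFE} without noise, these come from the identity
\begin{equation}\label{alpha}
\frac{d}{dt}\int_\TT\frac{u^{\alpha+1}}{\alpha(\alpha+1)}\,dx\,=\,-\int_\TT u^\theta(\px^2u)^2+\tfrac{\theta(1-\theta)}3u^{\theta-2}(\px u)^4\,dx,\qquad\theta=\alpha+n-1.
\end{equation}
For $\alpha\in(-1,2-n)$ the dissipation is non-negative and the entropy is bounded in terms of the mass. However, the approximations to which \eqref{alpha} is applied in \cite{DGGS} are themselves solutions to \eqref{STFE}, imported from \cite{DGGG}. Their construction needs a Galerkin scheme, a regularized mobility, a cut-off of the noise and a combined energy-entropy estimate, although the energy is absent from the final result.

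In this article we prove the theorem of \cite{DGGS} without that input. We write down a finite-dimensional equation on which the formal entropy computation is valid as an inequality, and let its dimension tend to infinity.

\subsection{Main result}
Fix $T\in(0,\infty)$. Let $(\Omega,\mathfrak A,\PP)$ be a probability space with a filtration $\FF$ satisfying the usual conditions and with independent $\FF$-Brownian motions $(\beta^{(k)})_{k\in\ZZ}$. Put $f_0=1$, $f_k(x)=\cos(2\pi kx)$ for $k\ge1$ and $f_k(x)=\sin(2\pi kx)$ for $k\le-1$. Given real numbers $\Lambda=(\lambda_k)_{k\in\ZZ}$, we set $\sigma_k=\lambda_kf_k$ and take for $W$ the time derivative of $\sum_k\sigma_k\beta^{(k)}$. The space $\MM(\TT)$ of Radon measures carries the sigma-field $\mathcal Z$ generated by the pairings with continuous functions.

\begin{ass}\label{Ass}
The exponent satisfies $n\in[2,3)$ and the noise satisfies $\sum_k(k\lambda_k)^2<\infty$. The initial datum $u_0\colon\Omega\to\MM(\TT)$ is non-negative and $\FF_0$-$\mathcal Z$ measurable.
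\end{ass}

We write $M=\|u_0\|_{\MM(\TT)}$ for the mass and $q(r)=r^{\frac n2}$ for $r\ge0$. The following notion of solution is that of \cite[Definition 1.4]{DGGS}. It uses the weak form of the thin-film operator from \cite{DGG}.

\begin{defi}\label{Def}
Let $(\tilde\Omega,\tilde{\mathfrak A},\tilde\PP)$ be a probability space with a filtration $\tilde\FF$ satisfying the usual conditions and with independent $\tilde\FF$-Brownian motions $(\tilde\beta^{(k)})_{k\in\ZZ}$. Together with these, a non-negative, vaguely continuous, adapted process $(\tilde u(t))_{t\in[0,T]}$ in $(\MM(\TT),\mathcal Z)$ is called a \emph{martingale solution} to \eqref{STFE} if the following holds. We have $\tilde u\in W^{1,1}(\TT)$, $\tilde\PP\otimes dt$-almost everywhere; almost surely
\begin{equation}\label{integrable}
\tilde u^{n-2}(\px\tilde u)^3,\ \tilde u^{n-1}(\px\tilde u)^2,\ \tilde u^n\px\tilde u,\ \tilde u^{n-2}\px\tilde u,\ \tilde u^n\,\in\,L^1([0,T]\times\TT);
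\end{equation}
and for all $\vp\in C^\infty(\TT)$ and $t\in[0,T]$, almost surely
\begin{equation}\label{weak}
\begin{split}
\langle\tilde u(t)-\tilde u(0),\vp\rangle\,=\,&\int_0^t\tfrac{n(n-1)}2\langle\tilde u^{n-2}(\px\tilde u)^3,\px\vp\rangle+\tfrac{3n}2\langle\tilde u^{n-1}(\px\tilde u)^2,\px^2\vp\rangle+\langle\tilde u^n\px\tilde u,\px^3\vp\rangle\,ds\\
&-\tfrac12\sum_{k}\int_0^t\langle\sigma_kq'(\tilde u)\px(\sigma_kq(\tilde u)),\px\vp\rangle\,ds-\sum_{k}\int_0^t\langle\sigma_kq(\tilde u),\px\vp\rangle\,d\tilde\beta^{(k)}_s.
\end{split}
\end{equation}
\end{defi}

\begin{thm}\label{Main}
Under Assumption \ref{Ass}, equation \eqref{STFE} has a martingale solution $\tilde u$ for which $\tilde u(0)$ and $u_0$ have the same law on $(\MM(\TT),\mathcal Z)$, and which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{M1} Almost surely, $\langle\tilde u(t),1\rangle=\langle\tilde u(0),1\rangle$ for all $t\in[0,T]$.
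\item\label{M2} Let $p\in(n+4,7)$ and $r\in(\frac{n+4}2,\frac72)$. Then $\tilde u\in L^p([0,T]\times\TT)\cap L^r(0,T;W^{1,r}(\TT))$ almost surely, and
\[
\tilde\EE\bigl[\|\tilde u\|_{L^p([0,T]\times\TT)}^p\bigr]\lesssim\EE[M^{p-n}+M^p],\qquad
\tilde\EE\bigl[\|\px\tilde u\|_{L^r([0,T]\times\TT)}^r\bigr]\lesssim\EE[M^{r-n}+M^r].
\]
\item\label{M3} Almost surely, $\tilde u\in C([0,T];H^\kappa(\TT))$ for every $\kappa<-\frac12$. If $\gamma\in(0,\frac12)$, $\mu\in(\frac{n+4}{n+2},\frac7{n+2})$, $\nu\in(1,\frac7{n+4})$ and $p=\max\{\mu(n+2),\nu(n+4)\}$, then
\[
\tilde\EE\Bigl[\|\tilde u\|^\nu_{W^{\gamma,\frac{2\nu}{2-\nu}}(0,T;W^{-3,\mu}(\TT))}\Bigr]\lesssim\EE\Bigl[M^{(n-1-\frac{n^2}p)\nu}+M^{(n+1)\nu}\Bigr].
\]
\item\label{M4} Let $\alpha\in(-1,2-n)$. Then $\tilde u^{\frac{\alpha+n+1}4}\in L^4(0,T;W^{1,4}(\TT))$ and $\tilde u^{\frac{\alpha+n+1}2}\in L^2(0,T;H^2(\TT))$ almost surely, and
\[
\tilde\EE\Bigl[\bigl\|\px\tilde u^{\frac{\alpha+n+1}4}\bigr\|_{L^4([0,T]\times\TT)}^4+\bigl\|\px^2\tilde u^{\frac{\alpha+n+1}2}\bigr\|_{L^2([0,T]\times\TT)}^2\Bigr]\lesssim\EE[M^{\alpha+1}+M^{\alpha+n-1}].
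\]
\end{enumerate}
The implicit constants depend only on $n$, $\Lambda$, $T$ and the exponents in the respective estimate.
\end{thm}

\begin{rem}
No moments of $M$ are assumed, so the right-hand sides may be infinite. For $n\in[\frac83,3)$ the statement is \cite[Theorem 1.6]{DGGS}. We include the endpoint $n=2$, with the convention $r^0=1$, because it needs no additional argument.
\end{rem}

\subsection{Outline of the proof}
We divide by the mass and work with probability measures. The proof then has three ingredients.

First, we average the $\alpha$-entropies over $\alpha\in(-1,2-n)$. This gives one entropy $G$ whose dissipation $D$ dominates that of each $\alpha$-entropy. An approximation therefore has to respect only one functional.

Second, we require the entropy variable $G'(v)$, rather than the density $v$, to be a trigonometric polynomial of degree $N$. Then $v$ is automatically smooth and positive. The first $N$ Fourier modes of $v+G'(v)/N$ are global coordinates for such densities, and we let them evolve according to the equation. In these coordinates the entropy is replaced by a Moreau envelope $S_N$. It has the same first derivative as the entropy and a smaller second derivative, so It\^o's formula gives the desired estimate. The same estimate excludes explosion, and $S_N$ is bounded on all initial measures.

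Third, the sublevel sets of $D$ are relatively compact in $W^{1,4}(\TT)$, and all nonlinearities grow sublinearly in $D$. Up to a small multiple of $1+D$, they are thus vaguely continuous functions of the measure. Hence it is enough to have tightness of the paths in the compact space of probability measures.

\subsection{Discussion of the result}
Compared with the route through \cite{DGGG,Sau,DGGS}, there is one approximation parameter and one passage to the limit. The mobility is not modified, the noise is not truncated and the initial datum is not mollified. It\^o's formula for the entropy is applied only in finite dimensions, and the Skorokhod theorem only on a Polish space. Besides textbook results, we use one standard bound on the time regularity of stochastic integrals, which is stated in \eqref{FGa}.

Several ideas are taken from earlier work. The use of mass and $\alpha$-entropy dissipation alone, and the resulting integrability exponents, come from \cite{DG,DGGS}. The cancellation between the It\^o term and the Stratonovich correction in Lemma \ref{L_entropy} is the one in \cite{DGGG,DGGS}. Approximation in the entropy variable is the basis of the boundedness-by-entropy method \cite{Jun}, applied to stochastic equations in \cite{DHJKN}, and of entropy-based moment closures \cite{Lev}. Closest to our scheme is the one of Braukhoff, Huber and J\"ungel \cite{BHJ} for stochastic cross-diffusion systems, where a small linear operator applied to the entropy variable is added to the density. We use a finite-dimensional, mass-preserving variant of it. What this article contributes is the combination of such a scheme with the averaged entropy, and the short limiting argument.

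\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\TT)$, $\int$ for integration over $\TT$ when no domain is given, and $\langle\cdot,\cdot\rangle$ for the pairing extending the inner product of $L^2(\TT)$. The space $W^{-3,\mu}(\TT)$ is the dual of $W^{3,\mu'}(\TT)$, where $\mu'$ is the conjugate exponent, and $W^{\gamma,a}(0,T;X)$ is the Sobolev--Slobodeckij space. Constants in $\lesssim$ may depend on $n,\Lambda,T$ and the exponents involved, but never on $N$, $M$ or the function being estimated.

Let $\cP$ be the compact, metrizable space of probability measures on $\TT$ with the vague topology. We identify measures with their densities, and $\cP_+\subset\cP$ denotes the smooth, strictly positive ones.

By Assumption \ref{Ass}, $\sum_k\|\sigma_k\|_{C^1(\TT)}^2<\infty$, and the series $Q=\sum_k\sigma_k^2$ converges in $C^2(\TT)$. For non-negative $v\in W^{1,4}(\TT)$ we define the distributions
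\begin{align*}
A(v)&=-\tfrac{n(n-1)}2\px\bigl(v^{n-2}(\px v)^3\bigr)+\tfrac{3n}2\px^2\bigl(v^{n-1}(\px v)^2\bigr)-\px^3(v^n\px v),\\
B(v)&=\tfrac12\sum_k\px\bigl(\sigma_kq'(v)\px(\sigma_kq(v))\bigr)=\px\bigl(\tfrac{n^2}8Qv^{n-2}\px v+\tfrac n8v^{n-1}\px Q\bigr),\\
C_k(v)&=\px(\sigma_kq(v)).
\end{align*}
For smooth, positive $v$ the product rule gives $A(v)=-\px(v^n\px^3v)$. In this notation \eqref{weak} is the weak form of $du=(A(u)+B(u))\,dt+\sum_kC_k(u)\,d\beta^{(k)}$.

\section{Approximate solutions}

Until the final proof we assume that $M>0$ almost surely, and we set $v_0=u_0/M\in\cP$. The operators $A$, $B$, $C_k$ are homogeneous of degrees $n+1$, $n-1$, $\frac n2$. Hence $u=Mv$ solves \eqref{STFE} if
\begin{equation}\label{normalized}
dv\,=\,\bigl(M^nA(v)+M^{n-2}B(v)\bigr)\,dt+M^{\frac n2-1}\sum_kC_k(v)\,d\beta^{(k)},\qquad v(0)=v_0.
\end{equation}

\subsection{The averaged entropy}
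For $r>0$ we define
\[
G(r)=\int_{-1}^{2-n}(1-r^{\alpha+1})\,d\alpha,\qquad h(r)=r^nG''(r)=\int_{n-2}^1w(\theta)r^\theta\,d\theta,
\]
where $w(\theta)=(\theta+2-n)(n-1-\theta)$ satisfies $0<w(\theta)\le\theta$ on $(n-2,1)$. In particular $G''>0$, $G\le1$ and $G(1)=0$. For $v\in\cP_+$ and $\theta\in(n-2,1)$ let
\[
D(v)=\int h(v)(\px^2v)^2-\tfrac13h''(v)(\px v)^4,\qquad D_\theta(v)=\int v^\theta(\px^2v)^2+v^{\theta-2}(\px v)^4.
\]

\begin{lemma}\label{L_entropy}
There is a constant $c_\Lambda$ such that all $v\in\cP_+$ satisfy
\begin{equation}\label{entropy}
\langle G'(v),A(v)\rangle=-D(v),\qquad\langle G'(v),B(v)\rangle+\tfrac12\sum_k\int G''(v)C_k(v)^2\le c_\Lambda.
\end{equation}
Moreover, $D_\theta(v)\lesssim D(v)$ for each $\theta\in(n-2,1)$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\langle G'(v),A(v)\rangle=\int h(v)\px v\,\px^3v=-\int h(v)(\px^2v)^2-\tfrac13\int h'(v)\px\bigl((\px v)^3\bigr)=-D(v).
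\]
Let $\zeta(r)=\int_{n-2}^1w(\theta)\theta^{-1}r^\theta\,d\theta$, so that $G''qq'=\frac n2\zeta'$. Since $C_k(v)-\sigma_kq'(v)\px v=q(v)\px\sigma_k$, the second expression in \eqref{entropy} equals
\[
\tfrac12\sum_k\int G''(v)C_k(v)q(v)\px\sigma_k\,=\,\tfrac12\sum_k\int h(v)(\px\sigma_k)^2-\tfrac n8\int\zeta(v)\px^2Q.
\]
By Jensen's inequality $\int v^\theta\le1$. Hence the non-negative functions $h(v)$ and $\zeta(v)$ have integral at most $1$, and \eqref{entropy} follows.

Finally, $D(v)\ge\frac13\int_{n-2}^1w(\theta)\theta(1-\theta)D_\theta(v)\,d\theta$, with a weight that is continuous and positive on $(n-2,1)$. The function $\theta\mapsto D_\theta(v)$ is convex, so its value at $\theta$ is at most its average over a small interval centered at $\theta$. This proves the last claim.
\end{proof}

\subsection{Finite-dimensional coordinates}
Let $H_N=\operatorname{span}\{f_k:1\le|k|\le N\}$, and let $\Pi_N$ be the $L^2$-orthogonal projection onto $H_N$, extended to distributions. Note that $\Pi_N$ annihilates constants.

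\begin{lemma}\label{L_coord}
For each $N\in\NN$ there are a map $V_N\colon H_N\to\cP_+$, with $(y,x)\mapsto V_N(y)(x)$ smooth, and a smooth function $S_N$ on $H_N$ with the following properties. Let $y\in H_N$ and $v=V_N(y)$.
\begin{enumerate}[label=(\roman*)]
\item\label{C1} We have $y=\Pi_N(v+\frac1NG'(v))$ and $S_N(y)\ge\frac N2\|y-\Pi_Nv\|_2^2$.
\item\label{C2} We have $S_N(\Pi_N\eta)\le1$ for every $\eta\in\cP$.
\item\label{C3} If $f\in C(\TT)$ has mean zero, then
\[
S_N'(y)[\Pi_Nf]=\langle G'(v),f\rangle,\qquad S_N''(y)[\Pi_Nf,\Pi_Nf]\le\int G''(v)f^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G'(r)=-\int_{-1}^{2-n}(\alpha+1)r^\alpha\,d\alpha$ has a smooth, increasing inverse $U\colon(-\infty,0)\to(0,\infty)$. Since $|G'(r)|\gtrsim1/r$ for $r\ge1$, we have $U(z)\gtrsim1/|z|$ near $z=0$. Given $\phi\in H_N$, the function $c\mapsto\int U(\phi-c)$ on $(\max\phi,\infty)$ has negative derivative and tends to $0$ as $c\to\infty$. It tends to $\infty$ as $c\searrow\max\phi$, because $\phi$ is Lipschitz and $U$ is not integrable at $0$. Thus there is a unique $c(\phi)$ with
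\[
v_\phi\,=\,U(\phi-c(\phi))\,\in\,\cP_+,
\]
and $c(\phi)$ is smooth in $\phi$ by the implicit function theorem.

Consider the smooth map $\Gamma(\phi)=\Pi_Nv_\phi+\frac1N\phi$ on $H_N$. As $v_\phi-v_\psi$ has mean zero,
\[
\langle\Gamma(\phi)-\Gamma(\psi),\phi-\psi\rangle=\langle v_\phi-v_\psi,G'(v_\phi)-G'(v_\psi)\rangle+\tfrac1N\|\phi-\psi\|_2^2\,\ge\,\tfrac1N\|\phi-\psi\|_2^2.
\]
So $\Gamma$ is injective, has an invertible derivative everywhere and has closed range. It is therefore a diffeomorphism of $H_N$. For $y=\Gamma(\phi)$ we put $V_N(y)=v=v_\phi$ and
\[
S_N(y)=J(y,v),\qquad\text{where}\quad J(y,g)=\int G(g)+\tfrac N2\|y-\Pi_Ng\|_2^2.
\]
Now \ref{C1} follows from $\phi=\Pi_NG'(v)$ and Jensen's inequality $\int G(v)\ge G(1)=0$.

The functional $J(y,\cdot)$ is convex. Its derivative at $v$ in a continuous direction $f$ of mean zero is
\[
\langle G'(v),f\rangle-N\langle y-\Pi_Nv,\Pi_Nf\rangle=\langle\phi,f\rangle-\langle\phi,\Pi_Nf\rangle=0.
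\]
Consequently
\begin{equation}\label{envelope}
S_N(y)\le J(y,g)\qquad\text{for all continuous, strictly positive }g\in\cP.
\end{equation}
Taking $y=\Pi_N\eta$, letting $g\to\eta$ vaguely and using $G\le1$, we obtain \ref{C2}. For small $|t|$, \eqref{envelope} also gives
\[
S_N(y+t\Pi_Nf)\le J(y+t\Pi_Nf,v+tf)=\int G(v+tf)+\tfrac N2\|y-\Pi_Nv\|_2^2,
\]
with equality at $t=0$. Thus at $t=0$ the first derivatives of the two sides agree and the second derivatives are ordered, which is \ref{C3}.
\end{proof}

\subsection{Application of It\^o's formula}
Our approximation of \eqref{normalized} is the equation in $H_N$
\begin{equation}\label{scheme}
\begin{split}
dy_N&=\Pi_N\bigl(M^nA(v_N)+M^{n-2}B(v_N)\bigr)\,dt+M^{\frac n2-1}\sum_k\Pi_NC_k(v_N)\,d\beta^{(k)},\\
v_N&=V_N(y_N),\qquad y_N(0)=\Pi_Nv_0.
\end{split}
\end{equation}

\begin{prop}\label{P_scheme}
Equation \eqref{scheme} has a solution on $[0,T]$, and
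\begin{equation}\label{apriori}
\EE\biggl[\int_0^TD(v_N)\,dt\,\bigg|\,\FF_0\biggr]\le M^{-n}+c_\Lambda TM^{-2}.
\end{equation}
Moreover, as $N\to\infty$,
\begin{equation}\label{consistent}
\sup_{t\in[0,T]}\|y_N(t)-\Pi_Nv_N(t)\|_2\to0\qquad\text{in probability}.
\end{equation}
\end{prop}

\begin{proof}
The drift and the $\ell^2(\ZZ;H_N)$-valued diffusion coefficient are locally Lipschitz functions of $(M,y)\in(0,\infty)\times H_N$. Hence there is a unique solution up to an explosion time. The set $\Pi_N\cP$ is bounded, so $S_N$ has compact sublevel sets by Lemma \ref{L_coord} \ref{C1}. Explosion can therefore occur only after each of the times $\tau_R=\inf\{t:S_N(y_N(t))\ge R\}$, $R>1$.

The functions $A(v_N)$, $B(v_N)$ and $C_k(v_N)$ are continuous and have mean zero. By It\^o's formula, Lemma \ref{L_coord} \ref{C3} and \eqref{entropy}, the drift of $S_N(y_N)$ is at most $-M^nD(v_N)+c_\Lambda M^{n-2}$. Up to time $\tau_R$ the martingale part has an integrand bounded by a function of $M$, so its conditional expectation given $\FF_0$ vanishes. With Lemma \ref{L_coord} \ref{C2} we obtain
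\[
\EE\biggl[S_N(y_N(T\wedge\tau_R))+M^n\int_0^{T\wedge\tau_R}D(v_N)\,dt\,\bigg|\,\FF_0\biggr]\le1+c_\Lambda TM^{n-2}.
\]
Both terms on the left are non-negative. Hence
\[
\PP(\tau_R\le T)\le\EE\bigl[1\wedge R^{-1}(1+c_\Lambda TM^{n-2})\bigr],
\]
which tends to $0$ as $R\to\infty$, uniformly in $N$. This excludes explosion, and \eqref{apriori} follows by monotone convergence. On $\{\tau_R>T\}$ the supremum in \eqref{consistent} is at most $(2R/N)^{1/2}$ by Lemma \ref{L_coord} \ref{C1}, which proves \eqref{consistent}.
\end{proof}

\subsection{Spatial regularity}
The rest of this section is deterministic. We pass to the lower semicontinuous envelope of $D$ on $\cP$,
\[
\Db(v)=\inf\Bigl\{\liminf_{j\to\infty}D(v_j)\,:\,v_j\in\cP_+,\ v_j\to v\text{ vaguely}\Bigr\}\in[0,\infty],
\]
and write $\cE(v)=1+\Db(v)$. Then $\Db\le D$ on $\cP_+$, and the sets $\cK_R=\{\cE\le R\}$ are closed in $\cP$.

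\begin{lemma}\label{L_space}
Each $\cK_R$ is a compact subset of $W^{1,4}(\TT)$, on which the norm topology and the vague topology coincide. If $\Db(v)<\infty$, $p\in(n+4,7)$ and $\alpha\in(-1,2-n)$, then
\begin{align}
\int v^p+|\px v|^{\frac p2}&\lesssim\cE(v),\label{Lp}\\
\bigl\|\px v^{\frac{\alpha+n+1}4}\bigr\|_4^4+\bigl\|\px^2v^{\frac{\alpha+n+1}2}\bigr\|_2^2&\lesssim\Db(v).\label{powers}
\end{align}
\end{lemma}

\begin{proof}
Let first $v\in\cP_+$ and $\theta\in(n-2,1)$. Since $v$ takes the value $1$, H\"older's inequality gives
\[
\|v\|_\infty^{\frac{\theta+5}4}-1\le\tfrac{\theta+5}4\int v^{\frac{\theta+1}4}|\px v|\le\tfrac{\theta+5}4\Bigl(\int v^{\theta-2}(\px v)^4\Bigr)^{\frac14}\Bigl(\int v\Bigr)^{\frac34}.
\]
Therefore
\begin{equation}\label{sup}
\int v^{\theta+6}\le\|v\|_\infty^{\theta+5}\lesssim1+D_\theta(v).
\end{equation}
Distinguishing whether $|\px v|\le v^2$ or not, we find $|\px v|^{\frac{\theta+6}2}\le v^{\theta+6}+v^{\theta-2}(\px v)^4$. With $\theta=p-6$ and Lemma \ref{L_entropy}, this proves \eqref{Lp} with $1+D(v)$ on the right. By the chain rule, the left-hand side of \eqref{powers} is bounded by a multiple of $D_{\alpha+n-1}(v)$, and thus of $D(v)$.

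For compactness we observe that
\[
\bigl\|\px\bigl((\px v)^3\bigr)\bigr\|_1=3\int v^{1-\theta}\cdot v^{\frac{\theta-2}2}(\px v)^2\cdot v^{\frac\theta2}|\px^2v|\le\tfrac32\|v\|_\infty^{1-\theta}D_\theta(v),
\]
and that $\px v$ has a zero. By \eqref{sup}, as $v$ ranges over $\{v\in\cP_+:D(v)\le R\}$, the functions $(\px v)^3$ are bounded in $W^{1,1}(\TT)$ and hence relatively compact in $L^{4/3}(\TT)$. Since $|a-b|^3\le4|a^3-b^3|$ for real $a,b$, the functions $\px v$ are relatively compact in $L^4(\TT)$. Thus $\{v\in\cP_+:D(v)\le R\}$ has compact closure in $W^{1,4}(\TT)$. On this compact set the norm topology agrees with the coarser vague topology, and the set contains $\cK_R$ as a closed subset.

If $\Db(v)<\infty$, choose $v_j\in\cP_+$ with $v_j\to v$ vaguely and $D(v_j)\to\Db(v)$. Then $v_j\to v$ in $W^{1,4}(\TT)$, and in particular uniformly. So \eqref{Lp} passes to the limit because $\frac p2<4$, and \eqref{powers} by weak lower semicontinuity of the norms.
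\end{proof}

\begin{lemma}\label{L_coeff}
Let $p\in(n+4,7)$ and $1<\mu\le\frac p{n+2}$. If $\Db(v)<\infty$, then
\[
\|A(v)\|_{W^{-3,\mu}(\TT)}\lesssim\cE(v)^{\frac{n+4}p},\qquad\|B(v)\|_{W^{-3,\mu}(\TT)}+\sum_k\|C_k(v)\|_{H^{-1}(\TT)}^2\lesssim\cE(v)^{\frac np}.
\]
On each $\cK_R$, the maps $A,B$ into $W^{-3,\mu}(\TT)$ and $(C_k)_k$ into $\ell^2(\ZZ;H^{-1}(\TT))$ are vaguely continuous.
\end{lemma}

\begin{proof}
Put $\varrho=1+v+|\px v|^{\frac12}$, so that $1\le\|\varrho\|_p\lesssim\cE(v)^{\frac1p}$ by \eqref{Lp}. As $W^{3,\mu'}(\TT)\hookrightarrow C^2(\TT)$,
\[
\|A(v)\|_{W^{-3,\mu}(\TT)}\lesssim\|\varrho^{n+4}\|_1+\|\varrho^{n+3}\|_1+\|\varrho^{n+2}\|_\mu\lesssim\|\varrho\|_p^{n+4}.
\]
Likewise, the left-hand side of the second estimate is bounded by a multiple of $\|\varrho^n\|_1\le\|\varrho\|_p^n$. The three maps are continuous for the norm of $W^{1,4}(\TT)\hookrightarrow C(\TT)$, because $n\ge2$, $\mu<4$ and $\px v$ enters at most cubically. Lemma \ref{L_space} gives the last claim.
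\end{proof}

We set $A$, $B$ and $C_k$ to zero on $\{\Db=\infty\}$, which makes them Borel functions on $\cP$.

\section{Limiting procedure}

It suffices to test with the functions $\vp=f_j$, $j\ne0$. For a fixed such $\vp$, and $(m,v)\in(0,\infty)\times\cP$, we abbreviate
\[
b(m,v)=\langle m^nA(v)+m^{n-2}B(v),\vp\rangle,\qquad g_k(m,v)=m^{\frac n2-1}\langle C_k(v),\vp\rangle,\qquad|g|^2=\sum_kg_k^2.
\]
For $N\ge|j|$ put $e_N=\langle y_N-v_N,\vp\rangle=\frac1N\langle G'(v_N),\vp\rangle$. By \eqref{consistent}, $e_N\to0$ in $C([0,T])$ in probability, and by \eqref{scheme}
\begin{equation}\label{ZN}
Z_N(t):=\langle v_N(t)-v_N(0),\vp\rangle+e_N(t)-e_N(0)-\int_0^tb(M,v_N)\,ds=\sum_k\int_0^tg_k(M,v_N)\,d\beta^{(k)}_s.
\end{equation}
Moreover, \eqref{apriori} and the conditional Markov inequality show that
\begin{equation}\label{bounded}
\int_0^T\cE(v_N)\,dt\quad\text{is bounded in probability, uniformly in }N.
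\end{equation}

\subsection{Tightness properties}

\begin{lemma}\label{L_tight}
The laws of $\xi_N=(M,v_N,(\beta^{(k)})_k)$ are tight on the Polish space
\[
\mathcal X=(0,\infty)\times C([0,T];\cP)\times C([0,T])^{\ZZ}.
\]
\end{lemma}

\begin{proof}
Only the second component depends on $N$. The Fourier coefficients identify $C([0,T];\cP)$ with a closed subset of a countable product of copies of $C([0,T])$. So it is enough to prove tightness of $\langle v_N,\vp\rangle$ for each $\vp=f_j$, $j\neq0$.

Fix $p\in(n+4,7)$ and put $a=\frac p{n+4}>1$. By Lemma \ref{L_coeff} and \eqref{bounded}, both $b(M,v_N)$ and $|g|^2(M,v_N)$ are bounded in probability in $L^a(0,T)$. By the Arzel\`a--Ascoli theorem their primitives are tight in $C([0,T])$. The second primitive is the quadratic variation $[Z_N]$. By the Dambis--Dubins--Schwarz theorem, $Z_N$ is the composition of a Brownian motion with $[Z_N]$, and is therefore tight as well. Since $|\langle v_N(0),\vp\rangle|\le1$ and $e_N\to0$, the claim follows from \eqref{ZN}.
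\end{proof}

By the theorems of Prokhorov and Skorokhod, along a subsequence there are random variables on a complete probability space $(\tilde\Omega,\tilde{\mathfrak A},\tilde\PP)$ such that
\[
\tilde\xi_N=(\tilde M_N,\tilde v_N,(\tilde\beta_N^{(k)})_k)\ \to\ \tilde\xi=(\tilde M,\tilde v,(\tilde\beta^{(k)})_k)\qquad\text{almost surely in }\mathcal X,
\]
and $\tilde\xi_N$ has the law of $\xi_N$. We regard $\tilde\xi$ as a process whose first component is constant in time, and let $\tilde\FF$ be the usual augmentation of its natural filtration. Since $y_N(0)=\Pi_Nv_0$, \eqref{consistent} implies $v_N(0)\to v_0$ in probability in $\cP$. Therefore
\begin{equation}\label{initial}
(\tilde M,\tilde v(0))\text{ has the law of }(M,v_0).
\end{equation}

\subsection{Convergence to a solution and a-priori estimates}
Let $\chi\in C_c((0,\infty))$ be non-negative. Fatou's lemma, the lower semicontinuity of $\Db$ and \eqref{apriori} give
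\[
\tilde\EE\biggl[\chi(\tilde M)\int_0^T\Db(\tilde v)\,dt\biggr]\le\liminf_{N\to\infty}\EE\biggl[\chi(M)\int_0^TD(v_N)\,dt\biggr]\le\tilde\EE\bigl[\chi(\tilde M)(\tilde M^{-n}+c_\Lambda T\tilde M^{-2})\bigr].
\]
As $\chi$ is arbitrary and $\tilde M^{-2}\le1+\tilde M^{-n}$, we conclude that
\begin{equation}\label{limitbound}
\tilde\EE\biggl[\int_0^T\Db(\tilde v)\,dt\,\bigg|\,\tilde M\biggr]\lesssim\tilde M^{-n}+\tilde M^{-2},\qquad\tilde\EE\biggl[\int_0^T\cE(\tilde v)\,dt\,\bigg|\,\tilde M\biggr]\lesssim1+\tilde M^{-n}.
\end{equation}
In particular $\int_0^T\cE(\tilde v)\,dt<\infty$ almost surely.

\begin{lemma}\label{L_limits}
If $F$ is one of the functions $b$, $g_k$, $|g|^2$, then $F(\tilde M_N,\tilde v_N)\to F(\tilde M,\tilde v)$ in $L^1(0,T)$ in probability.
\end{lemma}

\begin{proof}
By Lemma \ref{L_coeff}, each such $F$ is a sum of at most two terms of the form $m^a\Phi(v)$, where $\Phi$ is continuous on every $\cK_R$ and $|\Phi|\le c\,\cE^\rho$ for some $c<\infty$ and $\rho\in(0,1)$. Since $\tilde M_N\to\tilde M$, it suffices to treat $\Phi$. Tietze's theorem provides $\Phi_R\in C(\cP)$ with $\Phi_R=\Phi$ on $\cK_R$ and $|\Phi_R|\le cR^\rho$. Then $|\Phi-\Phi_R|\le2cR^{\rho-1}\cE$ on all of $\cP$, so that
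\[
\int_0^T|\Phi(\tilde v_N)-\Phi(\tilde v)|\,dt\le\int_0^T|\Phi_R(\tilde v_N)-\Phi_R(\tilde v)|\,dt+2cR^{\rho-1}\int_0^T\cE(\tilde v_N)+\cE(\tilde v)\,dt.
\]
For fixed $R$, the first term tends to $0$ almost surely. By \eqref{bounded} and \eqref{limitbound}, the second tends to $0$ in probability as $R\to\infty$, uniformly in $N$.
\end{proof}

\begin{lemma}\label{L_SPDE}
The $\tilde\beta^{(k)}$ are independent $\tilde\FF$-Brownian motions. For every $\mu\in(1,\frac7{n+2})$ we have in $W^{-3,\mu}(\TT)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{limiteq}
\tilde v(t)=\tilde v(0)+\int_0^t\tilde M^nA(\tilde v)+\tilde M^{n-2}B(\tilde v)\,ds+\tilde M^{\frac n2-1}\sum_k\int_0^tC_k(\tilde v)\,d\tilde\beta_s^{(k)}.
\end{equation}
\end{lemma}

\begin{proof}
We identify the stochastic integral through its covariations, as for instance in \cite{Hof}. Fix $\vp=f_j$, $j\ne0$. By \eqref{ZN}, the processes
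\[
\beta^{(k)},\quad\beta^{(k)}\beta^{(l)}-\delta_{kl}t,\quad Z_N,\quad Z_N^2-\int_0^\cdot|g|^2(M,v_N)\,ds,\quad Z_N\beta^{(k)}-\int_0^\cdot g_k(M,v_N)\,ds
\]
are continuous local $\FF$-martingales. The first expression for $Z_N$ in \eqref{ZN} shows that all of them are Borel functions of $\xi_N$. Evaluate the same functions at $\tilde\xi_N$. By Lemma \ref{L_limits} and $e_N\to0$, the results converge in $C([0,T])$ in probability to the corresponding expressions in $\tilde\xi$, with $Z_N$ replaced by
\[
\tilde Z(t)=\langle\tilde v(t)-\tilde v(0),\vp\rangle-\int_0^tb(\tilde M,\tilde v)\,ds.
\]
By Lemma \ref{L_mart}, these five limits are local $\tilde\FF$-martingales. L\'evy's characterization, applied to the first two, gives the first claim. The other three show that $\tilde Z$ is a continuous local martingale with
\[
[\tilde Z]=\int_0^\cdot|g|^2(\tilde M,\tilde v)\,ds,\qquad[\tilde Z,\tilde\beta^{(k)}]=\int_0^\cdot g_k(\tilde M,\tilde v)\,ds.
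\]
Hence $\tilde Z-\sum_k\int_0^\cdot g_k(\tilde M,\tilde v)\,d\tilde\beta^{(k)}$ has zero quadratic variation and vanishes. This is \eqref{limiteq} tested with $f_j$, and the case $j=0$ is trivial.

By Lemma \ref{L_coeff} and \eqref{limitbound}, the time integral in \eqref{limiteq} exists in $W^{-3,\mu}(\TT)$ and the stochastic integral in $H^{-1}(\TT)\hookrightarrow W^{-3,\mu}(\TT)$. The two sides have the same Fourier coefficients, so they are equal.
\end{proof}

It remains to read off the temporal regularity from \eqref{limiteq}. We use the following bound \cite[Lemma 2.1]{FGa}: if $a\ge2$, $\gamma\in(0,\frac12)$ and the $\Psi_k$ are progressively measurable processes in a separable Hilbert space $H$, then
\begin{equation}\label{FGa}
\tilde\EE\biggl[\Bigl\|\sum_k\int_0^\cdot\Psi_k\,d\tilde\beta^{(k)}\Bigr\|_{W^{\gamma,a}(0,T;H)}^a\biggr]\lesssim\tilde\EE\biggl[\int_0^T\Bigl(\sum_k\|\Psi_k\|_H^2\Bigr)^{\frac a2}\,dt\biggr].
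\end{equation}
Multiplying the integrands by indicators of events in $\sigma(\tilde M)\subset\tilde\FF_0$ shows that \eqref{FGa} also holds conditionally on $\tilde M$.

\begin{lemma}\label{L_time}
Let $\gamma,\mu,\nu,p$ be as in Theorem \ref{Main} \ref{M3} and $a=\frac{2\nu}{2-\nu}$. Then
\[
\tilde\EE\Bigl[\|\tilde M\tilde v\|^\nu_{W^{\gamma,a}(0,T;W^{-3,\mu}(\TT))}\,\Big|\,\tilde M\Bigr]^{\frac1\nu}\lesssim\tilde M^{n-1-\frac{n^2}p}+\tilde M^{n+1}.
\]
\end{lemma}

\begin{proof}
We have $p\in(n+4,7)$, $\mu\le\frac p{n+2}$ and $2<a<3$. Since $\frac1a=\frac1\nu-\frac12$ and $\gamma<\frac12$, the Sobolev embedding $W^{1,\nu}(0,T;X)\hookrightarrow W^{\gamma,a}(0,T;X)$ holds for $X=W^{-3,\mu}(\TT)$. Put $K=1+\tilde M^{-n}$. If $s,\rho>0$ and $s\rho\le1$, then \eqref{limitbound} and Jensen's inequality give
\[
\tilde\EE\biggl[\int_0^T\cE(\tilde v)^{s\rho}\,dt\,\bigg|\,\tilde M\biggr]^{\frac1s}\lesssim K^\rho.
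\]
Multiply \eqref{limiteq} by $\tilde M$ and apply Lemma \ref{L_coeff}. For the two drift terms use the Sobolev embedding and $(s,\rho)=(\nu,\frac{n+4}p)$ and $(\nu,\frac np)$, respectively. For the stochastic integral use $\nu\le a$, the bound \eqref{FGa} and $(s,\rho)=(a,\frac n{2p})$. The left-hand side of the claim is thus bounded by a multiple of
\[
\tilde M+\tilde M^{n+1}K^{\frac{n+4}p}+\tilde M^{n-1}K^{\frac np}+\tilde M^{\frac n2}K^{\frac n{2p}}.
\]
For $\tilde M\ge1$ this is $\lesssim\tilde M^{n+1}$. For $\tilde M<1$ the four terms are comparable to the powers of $\tilde M$ with exponents
\[
1,\qquad n+1-\tfrac{n(n+4)}p\ge1,\qquad\delta:=n-1-\tfrac{n^2}p,\qquad\tfrac{\delta+1}2.
\]
Since $n-2<\frac{n^2}7<\frac{n^2}p$, we have $\delta<1$. So $\delta$ is the smallest exponent, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose first that $M>0$ almost surely, and put $\tilde u=\tilde M\tilde v$. This process is non-negative, vaguely continuous and adapted, and it has constant mass, which is \ref{M1}. By \eqref{initial}, $\tilde u(0)$ has the law of $u_0$. Since $\int_0^T\cE(\tilde v)\,dt<\infty$, Lemma \ref{L_space} shows that $\tilde u\in W^{1,4}(\TT)$ almost everywhere. It also gives \eqref{integrable}, as each of the corresponding functions of $\tilde v$ is bounded by $(1+\tilde v+|\px\tilde v|^{1/2})^{n+4}$. Multiplying \eqref{limiteq} by $\tilde M$ and testing with $\vp\in C^\infty(\TT)$ yields \eqref{weak}. Thus $\tilde u$ is a martingale solution.

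The almost sure statements in \ref{M2} and \ref{M4} follow by integrating \eqref{Lp} and \eqref{powers} in time. By \eqref{Lp} and \eqref{limitbound},
\[
\tilde\EE\bigl[\|\tilde u\|_{L^p([0,T]\times\TT)}^p\bigr]\lesssim\tilde\EE\biggl[\tilde M^p\int_0^T\cE(\tilde v)\,dt\biggr]\lesssim\EE[M^p(1+M^{-n})].
\]
The same argument with $p=2r$ bounds $\tilde\EE[\|\px\tilde u\|_{L^r([0,T]\times\TT)}^r]$ by a multiple of $\EE[M^r(1+M^{-n})]$, which proves \ref{M2}. Similarly, by \eqref{powers} and \eqref{limitbound}, the left-hand side in \ref{M4} is bounded by a multiple of
\[
\EE[M^{\alpha+n+1}(M^{-n}+M^{-2})]=\EE[M^{\alpha+1}+M^{\alpha+n-1}].
\]
The Fourier coefficients of $\tilde u$ are continuous in time and bounded by $\tilde M$, and $\sum_k(1+k^2)^\kappa<\infty$ for $\kappa<-\frac12$. Hence $\tilde u\in C([0,T];H^\kappa(\TT))$, and the estimate in \ref{M3} follows from Lemma \ref{L_time}.

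Finally, we allow $M$ to vanish. If $M=0$ almost surely, take $\tilde u=0$. Otherwise apply the above under $\PP(\,\cdot\,|\,M>0)$, for which the $\beta^{(k)}$ remain independent Brownian motions. Multiply the resulting solution by an independent Bernoulli variable with mean $\PP(M>0)$, which we adjoin to $\tilde\FF_0$. As all terms of \eqref{weak} vanish at $\tilde u=0$, the product is a martingale solution, and its initial law is that of $u_0$. All powers of $M$ in \ref{M2}--\ref{M4} have positive exponents, so both sides of each estimate are multiplied by $\PP(M>0)$.
\end{proof}

\appendix
\section{Limits of local martingales}
The following fact is standard, see \cite[Chapter IX]{JS}. We include its proof in the form used above.

\begin{lemma}\label{L_mart}
Let $\xi_N,\xi$ be continuous processes on $[0,T]$ with values in a Polish space, and let $Y_N,Y$ be continuous real processes starting at $0$, such that $(\xi_N,Y_N)\to(\xi,Y)$ in law. Assume that each $Y_N$ is a local martingale for a filtration to which $\xi_N$ is adapted, and that $Y$ is adapted to the usual augmentation $\mathfrak G$ of the natural filtration of $\xi$. Then $Y$ is a local $\mathfrak G$-martingale.
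\end{lemma}

\begin{proof}
For a continuous path $y$ let $\tau_R(y)=T\wedge\inf\{t:|y(t)|\ge R\}$ and $y^R=y(\cdot\wedge\tau_R(y))$. The monotone function $R\mapsto\EE[\tau_R(Y)]$ is continuous at all but countably many $R>0$. Fix such a continuity point. Then almost surely $\tau_{R\pm\epsilon}(Y)\to\tau_R(Y)$ as $\epsilon\searrow0$. Since $\tau_{R-\epsilon}(Y)\le\tau_R(y)\le\tau_{R+\epsilon}(Y)$ whenever $\sup_t|y(t)-Y(t)|\le\epsilon$, the map $y\mapsto y^R$ is almost surely continuous at $Y$.

Each $Y_N^R$ is a martingale bounded by $R$. For $s\le t$ and bounded, continuous $\Psi$, the continuous mapping theorem gives
\[
\EE\bigl[(Y^R(t)-Y^R(s))\Psi(\xi|_{[0,s]})\bigr]=\lim_{N\to\infty}\EE\bigl[(Y_N^R(t)-Y_N^R(s))\Psi(\xi_N|_{[0,s]})\bigr]=0.
\]
A monotone class argument and the continuity of the bounded process $Y^R$ show that it is a $\mathfrak G$-martingale. It remains to let $R\to\infty$ through continuity points.
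\end{proof}

\end{document}
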